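# One $n$ Separates Order from Anarchy in Almost Stable Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

In the network creation game, $n$ agents buy edges at price $\alpha$ and pay the sum of their distances to all other agents. The tree conjecture predicts a change of behaviour at $\alpha=n$. We prove that there is a sharp transition at this price for networks in which no agent can save more than $\delta n$. Let $\alpha=cn$. If $c>1+\delta$, every such network is a tree with $O(1)$ additional edges, and the price of anarchy is $O(1)$. If $\delta>0$ and $c<1+\delta$, there can be polynomially many additional edges, and the price of anarchy is $2^{\Theta(\sqrt{\log n})}$. For $c\le 1$ the lower bound holds even with $\delta=2^{-\Omega(\sqrt{\log n})}$. The tree conjecture itself, which concerns exact equilibria, is not settled here.

## 1 Introduction

When do selfish agents build a network that is nearly as good as a planned one? Twenty years of work on the game of Fabrikant et al. [8] suggest that the answer changes when an edge costs about as much as moving one step closer to everybody. We prove this for agents who ignore savings that are small compared with the price of an edge.

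### 1.1 The Network Creation Game

Each of $n$ vertices $v$ buys a set $E_v$ of incident edges, and together these form an undirected graph $G$. The cost of $v$ is $\alpha|E_v|+D(v)$, where $D(v)=\sum_x d(v,x)$ is its *connection cost*. The *social cost* is the sum of all costs.

For $\delta\ge0$, a *$\delta$-equilibrium* is a strategy profile with a connected graph in which no vertex can lower its cost by more than $\delta n$ by changing its strategy. Nash equilibria are the case $\delta=0$. We write $\mathrm{PoA}_\delta$ for the largest ratio between the social cost of a $\delta$-equilibrium and the minimum social cost.

Throughout, $\alpha=cn$ for a fixed $c>0$. The minimum social cost is then $\Theta(n^2)$, as a star shows.

### 1.2 The Tree Conjecture

The conjecture states that every Nash equilibrium is a tree when $\alpha>n$. Mamageishvili et al. [10] found equilibria with cycles at $\alpha=n-3$. Mihalák and Schlegel [11] gave the first linear threshold for trees. It was lowered in a series of papers, including that of Bilò and Lenzner [4], and Dippel and Vetta [7] reached $\alpha>2n$.

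A main purpose of the conjecture is to bound the price of anarchy. Demaine et al. [6] proved the general bound $\mathrm{PoA}_0=2^{O(\sqrt{\log n})}$. For $\alpha>(1+\varepsilon)n$, Àlvarez and Messegué [2] showed that biconnected components of Nash equilibria have bounded size and that $\mathrm{PoA}_0=O(1)$.

Recently Alimi et al. [1] showed that $\mathrm{PoA}_0$ can be $\Omega(\sqrt{\log n/\log\log n})$ at prices $\alpha=o(n)$. They leave open the prices $\alpha=cn$ with $0<c\le1$, about which Schlegel [12] had asked.

### 1.3 Our Contribution

We locate the transition exactly for approximate equilibria. The *excess* of a connected graph is its number of edges minus $n-1$.

**Theorem 1.** *Fix $c>0$ and $\delta\ge 0$, and let $\alpha=cn$.*

**(a)** *If $c>1+\delta$, every $\delta$-equilibrium has diameter $O(1)$ and excess $O(1)$, and $\mathrm{PoA}_\delta=O(1)$. If $c=1+\delta+\varepsilon\le2$, the diameter and $\mathrm{PoA}_\delta$ are $O(\varepsilon^{-2})$.*

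**(b)** *If $\delta>0$ and $c<1+\delta$, then $\mathrm{PoA}_\delta=2^{\Theta(\sqrt{\log n})}$. Some $\delta$-equilibria have excess at least $n^{2/3-o(1)}$, and at least $(1-c-o(1))n$ if $c<1$. For $c\le1$, these lower bounds hold with $\delta=2^{-\Omega(\sqrt{\log n})}$.*

Thus, for a vanishing tolerance, the price of anarchy is constant at every $c>1$. At every $c\le1$, including $\alpha=n$ itself, it has the largest possible order of exponent.

The theorem does not prove the tree conjecture, and it does not answer Schlegel's question for exact equilibria. Its case $\delta=0$ is essentially the result of [2]. What is new is the sharp threshold: part (a) holds for every tolerance below $c-1$, and part (b) shows that it fails for every positive tolerance above $c-1$.

Several ingredients come from earlier work. Rooting a shortest path tree at a vertex of minimum connection cost, and trading two edges for one edge to the root, goes back to [11] and is central to [2, 7]. Lemma 12 is the ball-growing argument of [6].

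Our construction places the gadget of the example in [10], an agent who buys edges to the centres of two stars, on the distance-uniform graphs of Lavrov, Loh and Messegué [9]. Schlegel [12] used those graphs for the maximum-distance game. Graphs of unbounded diameter that are stable against purchases alone appear in [3]; ours must withstand all deviations.

The proof of (a) cannot follow the usual route through girth bounds and vertices of degree two, because those arguments use savings that may be far below $\delta n$. Instead we attach to every non-tree edge a private path in the tree, called its *stem*.

### 1.4 Overview of Paper

Section 2 sets up the shortest path tree. Section 3 analyses one class of deviations and derives three observations about stems. Section 4 proves Theorem 1(a), and Section 5 proves Theorem 1(b).

## 2 Preliminaries

In Sections 2–4, $G$ is a $\delta$-equilibrium and $\kappa=c+\delta$.

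### 2.1 The Shortest Path Tree $T$

Let $r$ minimise $D$, and let $T$ be a shortest path tree rooted at $r$. Write $\ell(v)=d(r,v)$ for the depth of $v$, and $T(v)$ for the set of descendants of $v$, including $v$.

As in [7], an edge outside $T$ is an *out-edge*. The number of out-edges is the excess. The depths of the ends of an out-edge differ by at most one, so neither end is an ancestor of the other. Their lowest common ancestor is the *apex* of the edge.

An out-edge *leaves* $T(v)$ if exactly one of its ends lies in $T(v)$. That end is *inner* and the other is *outer*.

### 2.2 Three Basic Inequalities

**Lemma 2.** *For all vertices $y,z$,*
$$\sum_x\max\{0,\ d(y,x)-1-d(z,x)\}\le\kappa n.$$

*Proof.* The left side is the reduction in $D(y)$ when $y$ buys $yz$. It is at most $\alpha+\delta n$. ∎

**Lemma 3.** *Suppose that $u$ drops $j$ purchases and then buys $ur$, unless $u=r$ or $u$ is still adjacent to $r$. If the resulting graph $G'$ satisfies $\sum_x d_{G'}(r,x)\le D(r)+\Delta$, then*
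$$(j-1)\alpha\le(1+\delta)n+\Delta.$$

*Proof.* The new connection cost of $u$ is at most $n+D(r)+\Delta\le n+D(u)+\Delta$. Its building cost falls by at least $(j-1)\alpha$. ∎

**Lemma 4.** *Every vertex $v$ satisfies $(\ell(v)+1)\,|T(v)|\le(\kappa+1)n$.*

*Proof.* This is clear for $v=r$. Otherwise let $v$ buy $vr$. It is then within $\ell(x)-\ell(v)$ of each $x\in T(v)$, and within $\ell(x)+1$ of every other $x$. Hence
$$D(r)\le D(v)\le \kappa n+D(r)+n-(\ell(v)+1)|T(v)|.\qquad∎$$

## 3 Deviations with Spare Edges

In this section and the next, assume $c>1+\delta$. No edge is bought twice, since dropping a duplicate saves $\alpha>\delta n$. Fix the constants
$$\varepsilon=\min\{1,c-1-\delta\},\qquad \rho=\lfloor16\kappa\rfloor+1,\qquad q=8(2\rho+1),$$
$$K=8q+8,\qquad \theta=\frac{\varepsilon}{16(K+1)},\qquad h=\frac{\kappa+1}{\theta^2}.$$

A vertex $v$ is *heavy* if $|T(v)|>\theta n$, and *light* otherwise. Descendants of light vertices are light. By Lemma 4, heavy vertices occur at fewer than $(\kappa+1)/\theta$ depths. Each depth contains at most $1/\theta$ of them, so there are at most $h$ heavy vertices.

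### 3.1 Selling Two Spare Edges

An edge bought by $u$ is *spare* if it has one of the following types:

1. an out-edge;
2. the tree edge from $u$ to its parent;
3. a tree edge $uv$ to a light child $v$, such that some out-edge leaves $T(v)$ and has its inner end at most $K$ levels below $v$.

In the third case, any such out-edge is a *witness* for $uv$.

**Lemma 5.** *If $u$ buys two spare edges, then both have type 3. Moreover, if they are $uv_1$ and $uv_2$, every witness for $uv_1$ has its outer end in $T(v_2)$, and vice versa.*

*Proof.* Suppose not. Let $u$ sell both edges and connect to $r$ as in Lemma 3, producing $G'$. Call $T(v)$ *detached* if $uv$ is a sold edge of type 3.

Every vertex $x$ outside the detached sets satisfies $d_{G'}(r,x)\le\ell(x)$. Indeed, its tree path survives, except possibly for the edge from $u$ to its parent. In that case the edge $ru$ replaces the part above $u$.

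No witness has been sold. Its outer end cannot be $u$, since the only neighbour of $u$ in $T(v)$ is $v$.

Let $xy$ be a witness for a detached set $T(v)$, with inner end $x$, and suppose $d_{G'}(r,y)\le\ell(y)+t$. To reach $z\in T(v)$, go to $y$, cross to $x$, climb to $v$, and descend to $z$. As $\ell(y)\le\ell(x)+1$, this gives
$$d_{G'}(r,z)\le \ell(z)+t+2K+2.$$

Since the conclusion of the lemma fails, we can order the detached sets so that each has a witness whose outer end lies outside all detached sets or in an earlier one. Hence at most $2\theta n$ vertices move further from $r$, each by at most $4K+4$. Lemma 3 applies with $j=2$ and $\Delta=\varepsilon n/2$. It gives $c\le1+\delta+\varepsilon/2$, a contradiction. ∎

### 3.2 Observations on Stems

Let $e$ be an out-edge bought by $x_0$, and let $x_1,x_2,\dots$ be the successive ancestors of $x_0$. Let $s\le K$ be largest such that $x_0,\dots,x_{s-1}$ are light and lie strictly below the apex of $e$. These $s$ vertices form the *stem* of $e$, which may be empty. The vertex $x_s$ is the *top* of $e$.

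We call $e$:

- *long* if $s=K$;
- *high* if $s<K$ and $x_s$ is heavy;
- *short* if $s<K$ and $x_s$ is light.

The top of a short edge is its apex. Both ends of a short edge lie at most $K$ levels below the apex.

**Observation 6.** *For $1\le i\le s$, the edge $x_ix_{i-1}$ is bought by $x_i$ and is spare with witness $e$. Distinct out-edges have disjoint stems.*

*Proof.* The vertex $x_0$ buys the spare edge $e$. If $i<s$ and $x_i$ buys a spare edge of type 1 or 3, Lemma 5 prevents it from buying the edge to its parent. That edge is therefore bought by $x_{i+1}$, and $e$ is a witness for it. The first claim follows by induction.

Suppose the stems of $e\ne e'$ meet, and let $v$ be a deepest common vertex. Then $v$ buys two distinct spare edges, one supplied by each stem. Each is either the out-edge itself or the tree edge to the preceding stem vertex. Both $e$ and $e'$ have an end outside $T(v)$, so this contradicts Lemma 5. ∎

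**Observation 7.** *Every vertex is the top of at most two out-edges. In particular, there are at most $2h$ high edges.*

*Proof.* Three out-edges with top $u$ would supply three distinct spare edges bought by $u$. By Lemma 5 these have type 3, say $uv_1,uv_2,uv_3$. A witness for $uv_1$ would then have its outer end in both of the disjoint sets $T(v_2)$ and $T(v_3)$. ∎

**Observation 8.** *For every vertex $v$, at most three short edges leave $T(v)$.*

*Proof.* If such an edge is bought by its inner end, its stem contains $v$. By Observation 6 there is at most one edge of this kind.

Suppose that $e_1,e_2,e_3$ are bought by their outer ends. The apex $a_i$ of $e_i$ is a light proper ancestor of $v$. It buys a spare edge $a_ib_i$ with witness $e_i$, where $b_i$ is a child of $a_i$ and $T(b_i)$ is disjoint from $T(v)$.

The three apexes are distinct. For example, if $a_1=a_2$, then $b_1\ne b_2$ by Observation 6. Lemma 5 would put an end of $e_1$ in $T(b_2)$, whereas its ends lie in $T(b_1)$ and $T(v)$.

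So assume that $a_1$ is below $a_2$, which is below $a_3$. Let $a_2=p_0,p_1,\dots,p_t=a_1$ be the tree path. By Lemma 5, $a_1$ does not buy the edge to its parent. Hence there is a least $i$ such that $p_i$ buys $p_ip_{i+1}$. This edge is spare with witness $e_3$, whose outer end lies outside $T(a_2)$.

If $i\ge1$, then $p_i$ also buys the edge to its parent. If $i=0$, then $p_i$ also buys $a_2b_2$. Either case contradicts Lemma 5. ∎

## 4 Almost Stable Networks Are Almost Trees for $\alpha>(1+\delta)n$

Let $F$ be the set of long and high edges, and let $W$ be the set of their ends. We first show that a light path in $T$ cannot avoid $W$ for long.

**Lemma 9.** *Let $v_0,v_1,\dots,v_t$ be a descending path in $T$ with $v_0$ light. If $R=T(v_0)\setminus T(v_t)$ is disjoint from $W$, then $t\le q$.*

*Proof.* Suppose $t>q$. Two tree edges have exactly one end in $R$. Any out-edge with exactly one end in $R$ is short and leaves $T(v_0)$ or $T(v_t)$. By Observation 8, at most eight vertices of $R$ therefore have a neighbour outside $R$. Call them *ports*.

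The path $v_0,\dots,v_{t-1}$ is a shortest path, so each port is within distance $\rho$ of at most $2\rho+1$ of its vertices. Since $t>8(2\rho+1)$, some vertex $y$ on it is at distance at least $\rho+1$ from every port.

At least $n/2$ vertices lie outside $R$, and every path from $y$ to one of them meets a port. Thus some port $z$ lies on shortest paths from $y$ to at least $n/16$ vertices. The sum in Lemma 2 is then at least $\rho n/16>\kappa n$, a contradiction. ∎

**Lemma 10.** *We have $|F|\le4h$, and $T$ has depth at most $L=(9h+1)(q+1)$.*

*Proof.* Let $T_F$ be the union of the tree paths from $r$ to $W$. Mark a vertex if it belongs to $W$ or has at least two children in $T_F$. Every leaf of $T_F$ is in $W$, so at most $2|W|\le4|F|$ vertices are marked.

Suppose there are more long edges than high edges. Then the number of marked vertices is less than eight times the number of long edges. Stems are disjoint, so some long stem contains at most seven marked vertices.

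Its unmarked vertices number at least $K-7=8q+1$ and form at most eight runs. One run therefore has at least $q+1$ vertices. The lowest vertex of the stem is marked, so there is a stem vertex immediately below this run. The run together with that vertex contradicts Lemma 9. Hence $|F|\le4h$ by Observation 7.

Now take any descending path $r=v_0,\dots,v_t$. Call an index $i<t$ *bad* if $v_i$ is heavy or $T(v_i)\setminus T(v_{i+1})$ meets $W$. There are at most $h+|W|\le9h$ bad indices. By Lemma 9, at most $q$ consecutive indices are not bad. Thus $t\le L$. ∎

It remains to count the short edges.

**Lemma 11.** *The excess of $G$ is at most $4h\cdot5^{L}$.*

*Proof.* Let $e$ be short, with apex $a$. We claim that some out-edge leaves $T(a)$.

Otherwise every path out of $T(a)$ passes through $a$. If the buyer of $e$ sells it, its distances to vertices outside $T(a)$ do not change, because its tree path to $a$ is a shortest path. Its distances within $T(a)$ grow by at most $2K$ each. It saves at least $\alpha-2K\theta n>\delta n$, a contradiction.

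Any out-edge leaving $T(a)$ has its apex strictly above $a$. Let $m_j$ count the edges of $F$ together with the short edges whose apex has depth less than $j$. By the claim, the apex of a short edge at depth $j$ is a weak ancestor of an end of one of these $m_j$ edges. There are at most $2m_j$ such vertices at depth $j$, and each is the apex of at most two short edges by Observation 7. Therefore $m_{j+1}\le5m_j$. Finally, $m_0=|F|\le 4h$, and all apexes have depth at most $L-1$. ∎

*Proof of Theorem 1(a).* Lemmas 10 and 11 bound the diameter and the excess by constants. By Lemma 5 each vertex buys at most one out-edge. The social cost is therefore at most $2n\alpha+2Ln^2$, while the optimum is at least $(n-1)(\alpha+n)$. Hence $\mathrm{PoA}_\delta=O(L)$.

For $c\le2$, the constants $\kappa$, $q$ and $K$ are absolutely bounded, so $L=O(\varepsilon^{-2})$. ∎

## 5 Anarchy Is Maximal for $\alpha<(1+\delta)n$

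### 5.1 The Upper Bound

**Lemma 12.** *For all fixed $c>0$ and $\delta\ge0$, we have $\mathrm{PoA}_\delta=2^{O(\sqrt{\log n})}$.*

*Proof.* Take a $\delta$-equilibrium, and designate one buyer for each edge of $T$. If a vertex drops all its other purchases, Lemma 3 applies with $\Delta=0$. So each vertex makes at most $1+(1+\delta)/c$ other purchases, and the total building cost is $O(n^2)$. It suffices to bound the diameter.

Let $N_k$ be the minimum size of a ball of radius $k$. If some ball of radius $3k$, with centre $z$, contains at least $n/2$ vertices, then Lemma 2 gives $d(y,z)\le6k+1+2\kappa$ for all $y$.

Otherwise fix any $y$. Choose a maximal set $Z$ of vertices at distance $3k$ from $y$ whose pairwise distances exceed $2k$. For each of the more than $n/2$ vertices $x$ beyond distance $3k$, a shortest path from $y$ to $x$ has its vertex at distance $3k$ within $2k$ of some $z\in Z$. Hence $d(y,x)-1-d(z,x)\ge k-1$. Summing Lemma 2 over $Z$ gives $|Z|\ge(k-1)/(2\kappa)$.

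The balls of radius $k$ around $Z$ are disjoint and lie within distance $4k$ of $y$. Thus
$$N_{4k}\ge\frac{k-1}{2\kappa}\,N_k.$$
If this holds for $k=4,4^2,\dots,4^j$, then $n\ge2^{j^2-O(j)}$. So the first case occurs for some $k=2^{O(\sqrt{\log n})}$. ∎

### 5.2 The Construction

We use the following properties of the Hanoi graphs.

**Lemma 13** ([9, Section 3.1]). *For integers $p>k\ge1$ there is a graph on $p^k$ vertices, of diameter at most $2^k-1$, in which every vertex is at distance exactly $2^k-1$ from all but at most a $k^2/p$ fraction of the vertices.*

For large $n$, put
$$k=\Big\lfloor\tfrac13\sqrt{\log_2n}\Big\rfloor,\qquad p=8^k,\qquad N=p^k,\qquad t=2^k-1,\qquad b=\min\{c,1\}.$$
Then $N^3\le n$ and $N=n^{1/3-o(1)}$. Let $H$ be the graph of Lemma 13, and set
$$\lambda=\Big\lfloor\frac{b(n-3N^2)}{2N}\Big\rfloor,\qquad \mu=\Big\lfloor\frac{(1-b)(n-3N^2)}{N}\Big\rfloor.$$

Our network $G$ has three kinds of vertices.

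- **Hubs.** Each $v\in V(H)$ gives two hubs, $(v,0)$ and $(v,1)$. The second coordinate is the *class* of the hub.
- **Leaves.** Each hub buys edges to $\lambda$ leaves of its own. Let $A_i$ be the set of leaves attached to hubs of class $i$.
- **Brokers.** A broker buys two edges, one to a hub of each class. For every ordered pair $(v,w)$ with $v=w$ or $vw\in E(H)$, one broker joins $(v,0)$ to $(w,1)$. For every $v$, a further $\mu$ brokers join $(v,0)$ to $(v,1)$; let $B$ be the set of all these further brokers.

This uses at most $n$ vertices. The remaining vertices become brokers between $(v_0,0)$ and $(v_0,1)$ for one fixed $v_0$.

Call the vertices of $A_0\cup A_1\cup B$ *regular*. There are only $O(N^2)$ other vertices. Up to errors of $O(N^2)$, the three regular sets have sizes $bn/2$, $bn/2$ and $(1-b)n$.

Passing through a broker changes the class, and either follows an edge of $H$ or stays at the same vertex of $H$. Therefore the distance from $(v,i)$ to $(w,j)$ is twice the least integer that is at least $d_H(v,w)$ and congruent to $i+j$ modulo 2. In particular, $G$ has diameter at most $2t+4$. If $d_H(v,w)=t$, the distance between the two hubs is $2t$ for opposite classes and $2t+2$ for equal classes.

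The *bases* of a vertex are the vertices of $H$ underlying it, if it is a hub, or underlying its adjacent hubs otherwise. Every vertex has at most two bases, and a regular vertex has one. A regular vertex $x$ is *generic* for $y$ if its base is at distance $t$ in $H$ from every base of $y$. All but $2k^2n/p$ regular vertices are generic for a given $y$.

For generic $x$, the value of $d(y,x)-2t$ is as follows.

| $y$ | $x\in A_0$ | $x\in A_1$ | $x\in B$ |
|---|---|---|---|
| hub of class 0 | 3 | 1 | 1 |
| hub of class 1 | 1 | 3 | 1 |
| broker | 2 | 2 | 2 |
| leaf in $A_0$ | 4 | 2 | 2 |
| leaf in $A_1$ | 2 | 4 | 2 |

For a nonempty vertex set $Y$, take the coordinatewise minimum of the rows of its members. Let $\omega(Y)$ be the average of this vector with weights $b/2,\ b/2,\ 1-b$. Always $\omega(Y)\ge1$. For a single hub, broker or leaf, its value is $1+b$, $2$ or $2+b$, respectively.

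Every vertex that is irregular, or not generic for some member of $Y$, contributes an error of $O(t)$. Hence
$$\Big|\sum_x\min_{y\in Y}d(y,x)-\big(2t+\omega(Y)\big)n\Big|\le|Y|\,\eta n,\tag{1}$$
where
$$\eta=O\Big(\frac{tk^2}{p}+\frac{tN^2}{n}\Big)=2^{-\Omega(\sqrt{\log n})}.$$
We may assume that $\eta n\ge2t+5$ and, for large $n$, that $\eta\le c$.

**Lemma 14.** *The network $G$ is a $(c-b+4\eta)$-equilibrium.*

*Proof.* Suppose that $u$ changes its strategy and that its new neighbourhood is $Y$. A shortest path from $u$ uses only old edges after its first step. By (1), the new connection cost is at least
$$\sum_{x\ne u}\Big(1+\min_{y\in Y}d(y,x)\Big)\ge\big(2t+1+\omega(Y)\big)n-(|Y|+1)\eta n.\tag{2}$$

*Brokers.* The present cost of a broker is at most $2\alpha+(2t+2+\eta)n$. No other vertex buys an edge to it, so it must buy $j=|Y|\ge1$ edges. If $j=1$, then $\omega(Y)\ge1+b$, and by (2) it saves at most $(c-b+3\eta)n$. If $j\ge2$, then $\omega(Y)\ge1$, and it saves at most
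$$(2-j)\alpha+(j+2)\eta n\le4\eta n.$$

*Leaves.* The present cost of a leaf is at most $(2t+2+b+\eta)n$. If it buys $j\ge1$ edges, then $|Y|\le j+1$. By (2) it saves at most
$$bn-j\alpha+(j+3)\eta n\le4\eta n.$$

*Hubs.* A hub buys only the edges to its leaves, and dropping one would isolate that leaf. Its present connection cost is at most $(2t+1+b+\eta)n$. Suppose it buys further edges to a set $Z$ of $j\ge1$ vertices. Its new distance to $x$ is at least $\min_{y\in Z\cup\{u\}}d(y,x)$. By (1) it saves at most
$$bn-j\alpha+(j+2)\eta n\le3\eta n.\qquad∎$$

*Proof of Theorem 1(b).* We have $c-b=\max\{0,c-1\}<\delta$. By Lemma 14, $G$ is a $\delta$-equilibrium for all large $n$. If $c\le1$, it is even a $4\eta$-equilibrium.

By (1), every vertex has connection cost at least $2tn$. A star has social cost at most $(c+2)n^2$. Thus
$$\mathrm{PoA}_\delta\ge\frac{2t}{c+2}=2^{\Omega(\sqrt{\log n})},$$
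and Lemma 12 supplies the matching upper bound.

The excess of $G$ is the number of brokers minus $2N-1$. At least $3N^2$ vertices are not leaves, so the excess is at least $3N^2-4N+1=n^{2/3-o(1)}$. If $c<1$, it is at least $|B|-2N=(1-c-o(1))n$. ∎

## 6 Conclusion

For almost stable networks, the threshold $n$ proposed by the tree conjecture is exact. Above it they are trees up to a bounded number of edges, and they are efficient. At or below it they can be far from trees, with inefficiency $2^{\Theta(\sqrt{\log n})}$.

Two questions about exact equilibria remain. The first is to remove the last $O(1)$ edges for $\alpha>n$. The second is to find the prices $\alpha=cn$, $c\le1$, at which the price of anarchy is bounded. Theorem 1(b) constrains the second: any proof of a constant bound at such a price must rely on deviations that save only a vanishing fraction of the price of one edge.
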